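# A short proof of the index formula for Willmore spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch and Mäder-Baumdicker proved that an immersed Willmore sphere in $\mathbb R^3$ with energy $4\pi m$, $m>1$, has Morse index $m-d$, where $d$ is the dimension of the span of its normals at the $m$-fold point. With Kusner they later showed that $d=3$. We give a short proof of both results that uses only smooth variations. The negative directions come from prescribing the first variation of the mean curvature of the associated minimal surface. Their negativity follows from one application of the divergence theorem. The argument also shows that the nullity is $2m+6$, and that $d=3$ in every genus.

## 1. Introduction

Let $\Psi:\Sigma\to\mathbb R^3$ be a smooth immersion of a closed connected oriented surface, with unit normal $\nu$ and mean curvature $H=\kappa_1+\kappa_2$. Its Willmore energy is $\mathcal W(\Psi)=\frac14\int H^2\,dA_\Psi$. Critical points of $\mathcal W$ are called Willmore immersions. At such a point the second variation is

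$$Q(v)=\frac{d^2}{dt^2}\Big|_{t=0}\mathcal W(\Psi+tv\nu)=\int_\Sigma v\,Zv\;dA_\Psi ,\qquad v\in C^\infty(\Sigma),$$

where $Z$ is a formally self-adjoint elliptic differential operator with smooth coefficients. The *index* $\operatorname{Ind}(\Psi)$ is the number of negative eigenvalues of $Z$. Equivalently, it is the largest dimension of a subspace of $C^\infty(\Sigma)$ on which $Q$ is negative definite. The *nullity* is $\dim\ker Z$.

Bryant [1] proved that every Willmore immersion of $\Sigma=S^2$ has energy $4\pi m$ for an integer $m\geq1$ and, after a translation, has the following property.

> $(\ast)$ The set $\Psi^{-1}(0)$ consists of $m$ points $p_1,\dots,p_m$, and $X=\Psi/|\Psi|^2$ is a complete minimal immersion of $M=\Sigma\setminus\{p_1,\dots,p_m\}$ with an embedded planar end at each $p_i$.

Put $d=\dim\operatorname{span}\{\nu(p_1),\dots,\nu(p_m)\}$.

**Theorem.** *Let $\Psi:S^2\to\mathbb R^3$ be a Willmore immersion with $\mathcal W(\Psi)=4\pi m$ and $m>1$. Then $d=3$ and*

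$$\operatorname{Ind}(\Psi)=m-d=m-3 .$$

### Previous work

Michelat [5] computed $Q$ in terms of $X$, proved $\operatorname{Ind}\le m$, and conjectured the bound $m-3$. In [6] he obtained the bound $m-1$. The formula $\operatorname{Ind}=m-d$ is the main theorem of Hirsch and Mäder-Baumdicker [3, Theorem 1.1]. Its difficult half is the lower bound, whose proof in [3] has four parts:

1. The second variation formula is extended to non-smooth variations with logarithmic terms. This uses the second variation of the Gauss curvature, an expansion of the resulting boundary integrals, and approximation in $W^{2,2}$.
2. A cokernel of the Jacobi operator of $X$ is computed by counting ends, branch points and ramification points of auxiliary branched minimal surfaces.
3. Jacobi fields of logarithmic growth are constructed.
4. These fields are combined with auxiliary functions satisfying $|\Delta\chi|=4$, and a spectral decomposition gives the bound by contradiction.

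Hirsch, Kusner and Mäder-Baumdicker [4] then proved $d=3$ for spheres and projective planes. They use the index formula of [3], deformations of $X$ by $SO(3,\mathbb C)$, and lower semicontinuity of the index. They also simplify the proof of the index formula when $m=4$. I know of no other proof for general $m$. As [4] points out, logarithmic variations are crucial in both [3] and [6].

### What is new

The theorem is known, and the main contribution here is its proof. Let $L$ be the Jacobi operator of $X$ and let $\rho=|X|^2$. Take a cutoff function $f$ that vanishes on a compact core and passes monotonically, as $\rho$ grows, to a constant $c_i$ on the $i$-th end. Subject to three linear conditions on $c\in\mathbb R^m$, the equation $L(\rho v)=4f$ has a solution $v$ that is *smooth on $\Sigma$*. This solution satisfies

$$Q(v)=-2\int_M\langle\nabla f^2,\nabla\rho\rangle\,dA<0\qquad\text{for }c\neq0 .$$

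Geometrically, each end is bent to first order into a piece of a large sphere, while the core stays minimal.

This construction makes parts 1, 3 and 4 unnecessary. The counting in part 2 is replaced by the vanishing of one holomorphic quartic differential. The equality $d=3$ follows directly from the identity (7) below.

Apart from Bryant's theorem, which is needed to state the result, we use only textbook surface theory and linear elliptic theory. The ingredients shared with [3] and [5] are credited where they occur and are proved in full.

Sections 2–5 prove the theorem. Section 6 gives three by-products that I have not found in the literature: the nullity, the equality $d=3$ in every genus (Conjecture 1.3 of [3]), and two-sided index bounds in every genus.

## 2. The second variation

Let $\Psi$ be a Willmore immersion satisfying $(\ast)$ with $m>1$. The hypothesis $\Sigma=S^2$ enters only through Lemma 3.

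### Notation

Give $\Sigma$ the conformal structure induced by $\Psi$. On $M$, the symbols $dA,\nabla,\Delta$ refer to the metric induced by $X$. Put $\rho=|X|^2$. The differential of the inversion maps $\nu$ to $\rho n$, where $n$ is a unit normal of $X$, and

$$\nu=n-2\rho^{-1}(X\cdot n)X .$$

Let $S=dn$ be the shape operator and $L=\Delta+|S|^2$ the Jacobi operator. A variation of $X$ with velocity $wn$ has mean curvature $\pm t\,Lw+O(t^2)$. We use the standard identities

$$\Delta X=0,\qquad \Delta\rho=4,\qquad L(X\cdot n)=0,\qquad L(a\cdot n)=0\quad(a\in\mathbb R^3).$$

Since $m>1$, the surface $X$ is not a plane. Its Gauss map is therefore open, so $a\cdot n\equiv0$ only for $a=0$.

In a holomorphic coordinate $z=x+iy$, put $\mu=|n_z|^2$. Then

$$Lu\,dA=4(u_{z\bar z}+\mu u)\,dx\,dy. \tag{1}$$

The dot product is extended complex bilinearly to $\mathbb C^3$.

### The ends

Fix disjoint coordinate discs $D_i$ centred at the points $p_i$, with coordinate $z=re^{i\theta}$. That the end is embedded and planar means that

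$$X=\operatorname{Re}(\alpha/z)+h,\qquad \alpha\in\mathbb C^3\setminus\{0\},\quad\alpha\cdot\alpha=0,$$

with $h$ harmonic on all of $D_i$. Hence

$$r^2\rho=\tfrac12|\alpha|^2+2h\cdot\operatorname{Re}(\alpha\bar z)+r^2|h|^2,\qquad z^2X_z=-\tfrac12\alpha+z^2h_z .$$

By the Weierstrass representation, a suitable stereographic projection $G$ of $n$ is a quotient of two linear forms in $z^2X_z$, with denominator nonzero at $0$. So $G$ is holomorphic at $0$ and $G'(0)=0$. Thus $n$ extends smoothly to $\Sigma$ with $dn(p_i)=0$. Since $\mu=2|G'|^2/(1+|G|^2)^2$, we obtain:

$$r^2\rho,\quad r^4|X_z|^2,\quad r^{-2}\mu\quad\text{are smooth at }z=0,\text{ and the first two are positive.} \tag{2}$$

We integrate by parts on $\Sigma$ with the discs $r<\varepsilon$ removed, and let $\varepsilon\to0$. The boundary terms are conformally invariant, so we compute them in the coordinate $z$.

### The formula

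The next lemma is the local part of Michelat's formula [5]. No computation at the ends is needed for it.

**Lemma 1.** *Let $v\in C^\infty(\Sigma)$ and $w=\rho v$. Then $Zv\,dA_\Psi=\frac12\rho\,L^2w\,dA$ on $M$. In particular,*

$$Q(v)=\frac12\int_M w\,L^2w\;dA , \tag{3}$$

*and the integral converges absolutely.*

*Proof.* First let $v$ have compact support in $M$. Let $X_t$ be the inversion of $\Psi_t=\Psi+tv\nu$. Its velocity at $t=0$ is $wn$.

The form $(\frac14H^2-K)\,dA$, where $K$ is the Gauss curvature, is pointwise invariant under inversion. By Gauss–Bonnet, a compactly supported variation does not change $\int K\,dA$. Therefore

$$\mathcal W(\Psi_t)-\mathcal W(\Psi)=\frac14\int_M H_{X_t}^2\,dA_{X_t}=\frac{t^2}{4}\int_M(Lw)^2\,dA+O(t^3).$$

So the two symmetric differential operators

$$v\mapsto Zv\,dA_\Psi\qquad\text{and}\qquad v\mapsto\tfrac12\rho\,L^2(\rho v)\,dA$$

have the same quadratic form on $C_c^\infty(M)$. By polarisation they agree on $C_c^\infty(M)$. Being local, they agree on $M$ for every smooth $v$. Multiplying by $v$ and integrating gives (3). ∎

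## 3. The upper bound, and $d=3$

Write $O_*(r^j)$ for a function whose coordinate derivatives of each order $\ell\geq0$ are $O(r^{j-\ell})$. Let $v\in C^\infty(\Sigma)$ and $w=\rho v$. Taylor's formula for the smooth function $r^2\rho\,(v-v(p_i))$ gives, near $p_i$,

$$w=v(p_i)\rho+\operatorname{Re}(\gamma_i/z)+O_*(1)\qquad\text{for some }\gamma_i\in\mathbb C. \tag{4}$$

The function $\operatorname{Re}(\gamma_i/z)$ is harmonic, $\Delta\rho=4$, and $dA=2|X_z|^2dx\,dy$. So (1) and (2) give

$$Lw=4v(p_i)+O_*(r^2). \tag{5}$$

Let $V_0=\{v\in C^\infty(\Sigma):v(p_1)=\dots=v(p_m)=0\}$. For $v\in V_0$ we have $w=O_*(r^{-1})$ and $Lw=O_*(r^2)$. The boundary terms in Green's formula for the pair $w$, $Lw$ are then $O(\varepsilon)$. Thus (3) becomes, as in [5],

$$Q(v)=\frac12\int_M(Lw)^2\,dA\ \ge0\qquad(v\in V_0). \tag{6}$$

Following [3], we now add the translations $v=a\cdot\nu$, $a\in\mathbb R^3$. For these,

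$$w=\rho\,(a\cdot n)-2(a\cdot X)(X\cdot n).$$

If $Lk=0$, then $L(\varphi k)=k\Delta\varphi+2\langle\nabla\varphi,\nabla k\rangle$. Writing $\top$ for the tangential part and using the symmetry of $S$, we find

$$L(\rho\;a\cdot\nu)=4\,a\cdot n+4\langle X^\top,Sa^\top\rangle-4\langle a^\top,SX^\top\rangle=4\,a\cdot n. \tag{7}$$

In particular $Z(a\cdot\nu)=0$, by Lemma 1.

If $a\cdot\nu\in V_0$, then (6) and (7) give

$$0=Q(a\cdot\nu)=8\int_M(a\cdot n)^2\,dA ,$$

so $a=0$. No nonzero vector is therefore orthogonal to all the $\nu(p_i)$, which means that $d=3$.

By (6) and $Z(a\cdot\nu)=0$, the form $Q$ is nonnegative on $V_0\oplus\{a\cdot\nu:a\in\mathbb R^3\}$. This subspace has codimension $m-3$ in $C^\infty(\Sigma)$. Hence

$$\operatorname{Ind}(\Psi)\le m-3. \tag{8}$$

## 4. The Jacobi equation has three obstructions

Let $E$ be the space of functions $u\in C^\infty(M)$ that near each $p_i$ have the form

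$$u=\operatorname{Re}(\gamma_i/z)+(\text{a function smooth at }p_i),\qquad\gamma_i\in\mathbb C .$$

For $u\in E$, (1) and (2) show that both the function $u/\rho$ and the 2-form $Lu\,dA$ extend smoothly to $\Sigma$. Moreover $u/\rho$ vanishes at each $p_i$. Define

$$T:E\to\Omega^2(\Sigma),\qquad Tu=Lu\,dA,$$

and put

$$J=\{k\in C^\infty(\Sigma):Tk=0\},\qquad J_0=\{k\in J: dk(p_i)=0\text{ for all }i\}.$$

The next two lemmas correspond to [3, Proposition 4.3]. The first is the standard duality argument, as in [8] and [3]. For the second we give a different proof.

**Lemma 2.** *The image of $T$ has codimension $\dim J_0$ in $\Omega^2(\Sigma)$.*

*Proof.* By (1), the restriction of $T$ to $C^\infty(\Sigma)$ is a symmetric elliptic operator on a closed surface. By the Fredholm alternative, $J$ is finite dimensional and integration identifies $\Omega^2(\Sigma)/T(C^\infty(\Sigma))$ with $J^*$. So the codimension of $T(E)$ is the dimension of the space of those $k\in J$ with $\int k\,Tu=0$ for all $u\in E$.

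For $k\in J$ and $u\in E$, Green's formula gives

$$\int_\Sigma k\,Tu=\sum_i\lim_{r\to0}\int_0^{2\pi}(u\,rk_r-k\,ru_r)\,d\theta=\sum_i\lim_{r\to0}\int_0^{2\pi}\operatorname{Re}(\gamma_i/z)\,(k+rk_r)\,d\theta .$$

Since $k+rk_r=k(p_i)+4\operatorname{Re}(k_z(p_i)z)+O(r^2)$, this equals $4\pi\sum_i\operatorname{Re}(\gamma_ik_z(p_i))$. The $\gamma_i$ are arbitrary, so it vanishes for all $u\in E$ exactly when $k\in J_0$. ∎

**Lemma 3.** *If $\Sigma=S^2$, then $J_0=\{a\cdot n:a\in\mathbb R^3\}$.*

*Proof.* Each $a\cdot n$ lies in $J_0$, because $dn(p_i)=0$. Conversely, let $k\in J_0$. We have

$$k_{z\bar z}=-\mu k,\qquad n_{z\bar z}=-\mu n,\qquad \mu\,n_{zz}=\mu_z\,n_z . \tag{9}$$

To check the last identity, take dot products with $n$, $n_z$, $n_{\bar z}$ and use the conformality relation $n_z\cdot n_z=0$.

In analogy with Bryant's quartic differential [1], consider

$$B=X_z\cdot(k_{zz}\,n_z-k_z\,n_{zz}).$$

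The bracket is a Wronskian of $(1,0)$-forms, so it transforms as a cubic differential. Hence $B\,dz^4$ is globally defined on $M$.

*It is holomorphic on $M$.* Using $X_{z\bar z}=0$, $X_z\cdot n=0$ and (9),

$$B_{\bar z}=X_z\cdot\big(-(\mu k)_z\,n_z+\mu k\,n_{zz}+\mu k_z\,n_z\big)=k\,X_z\cdot(\mu n_{zz}-\mu_zn_z)=0 .$$

*It is bounded at each $p_i$.* Both $k_z$ and $k_{z\bar z}=-\mu k$ vanish at $p_i$, so $k_z=zk_{zz}+O(r^2)$. Likewise $n_z=zn_{zz}+O(r^2)$. The bracket is therefore $O(r^2)$, while $X_z=O(r^{-2})$.

Thus $B\,dz^4$ extends to a holomorphic quartic differential on $\Sigma$. On the sphere, every such differential is zero.

The set $\{\mu\ne0\}$ is the complement of a finite set, so it is connected. On it, (9) gives

$$B=(X_z\cdot n_z)\,\mu\,(k_z/\mu)_z .$$

The factor $X_z\cdot n_z$ is the Hopf differential of $X$ up to sign, and it does not vanish where $\mu\neq0$. Hence $(k_z/\mu)_z=0$. As in Montiel–Ros [7], form the real vector

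$$a=k\,n+\mu^{-1}(k_{\bar z}\,n_z+k_z\,n_{\bar z}).$$

By (9), $a_z=(k_z/\mu)_z\,n_{\bar z}=0$. So $a$ is constant, and $k=a\cdot n$. ∎

## 5. The lower bound

Choose $R$ larger than the maximum of $\rho$ outside the discs $D_i$. Let $\eta:\mathbb R\to[0,1]$ be smooth and nondecreasing, with $\eta=0$ on $(-\infty,R]$ and $\eta=1$ on $[R+1,\infty)$. For $c\in\mathbb R^m$ define $f\in C^\infty(\Sigma)$ by

$$f=c_i\,\eta(\rho)\ \text{ on }D_i,\qquad f=0\ \text{ elsewhere}.$$

Thus $f=c_i$ near $p_i$.

**The variations.** Near $p_i$, the 2-form $(4f-L(\rho f))\,dA$ equals $-4c_i\rho\mu\,dx\,dy$. By (2) it extends smoothly to $\Sigma$, and it depends linearly on $c$. By Lemmas 2 and 3, it lies in the image of $T$ for all $c$ in a subspace $C\subset\mathbb R^m$ with

$$\dim C\ \ge\ m-\dim J_0=m-3 .$$

For $c\in C$ choose a preimage $u\in E$, depending linearly on $c$, and set

$$v=f+u/\rho,\qquad w=\rho v=\rho f+u .$$

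Then $v\in C^\infty(\Sigma)$, $v(p_i)=c_i$, and $Lw=4f$.

**Their second variation.** By (3), $Q(v)=2\int_M w\,Lf\,dA$. Since $Lw=4f$ and $\Delta\rho=4$,

$$\operatorname{div}\big(w\nabla f-f\nabla w+f^2\nabla\rho\big)=w\,Lf+\langle\nabla f^2,\nabla\rho\rangle .$$

Near $p_i$ the vector field on the left equals $-c_i\nabla u$. Its flux through the circle $r=\varepsilon$ is $\pm c_i\int_0^{2\pi}ru_r\,d\theta$. This tends to $0$, because $\operatorname{Re}(\gamma_i/z)$ has mean zero on every circle and the rest of $u$ is smooth. The divergence theorem therefore gives

$$Q(v)=-2\int_M\langle\nabla f^2,\nabla\rho\rangle\,dA=-2\sum_{i=1}^m c_i^2\int_{D_i}(\eta^2)'(\rho)\,|\nabla\rho|^2\,dA .$$

Each integral in the sum is positive, since $(\eta^2)'\ge0$ and $\eta(\rho)^2$ is not constant on $D_i$. Hence $Q(v)<0$ whenever $c\neq0$.

The functions $v$ thus form a space of dimension $\dim C\ge m-3$ on which $Q$ is negative definite. Together with (8) and $d=3$, this proves the theorem. ∎

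## 6. By-products

**Corollary 1.** *In the situation of the theorem, the nullity of $\Psi$ is $2m+6$.*

*Proof.* We use the standard removable singularity theorem: if $F$ is smooth on a disc, then a bounded solution of $b_{z\bar z}+\mu b=F$ on the punctured disc extends smoothly.

Let $v\in\ker Z$ and $w=\rho v$. By Lemma 1, $L(Lw)=0$. By (5), $Lw$ extends to an element of $J_0$. The resulting map $\ker Z\to J_0$, $v\mapsto Lw$, is onto by (7) and Lemma 3.

If $Lw=0$, then (5) gives $v(p_i)=0$. By (4), $w-\operatorname{Re}(\gamma_i/z)$ is then bounded near $p_i$, and hence smooth. So $w\in\ker T$. Conversely, each $w\in\ker T$ gives a smooth $v=w/\rho\in\ker Z$. Therefore $\dim\ker Z=3+\dim\ker T$.

Finally, $T$ has Fredholm index $0$ on $C^\infty(\Sigma)$, which has codimension $2m$ in $E$. So $T$ has index $2m$ on $E$. Its cokernel has dimension $3$, so $\dim\ker T=2m+3$. ∎

For $m=4$ the nullity is $14$. This agrees with the ten dimensions of the Möbius group plus the four parameters of Bryant's family of Willmore spheres with energy $16\pi$ [2].

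**Corollary 2.** *Let $X$ be a connected, oriented, nonplanar complete minimal surface in $\mathbb R^3$ of finite total curvature. Suppose it has genus $g$ and $m$ ends, all embedded and planar. Let $\Psi$ be its compactified inversion about a point off the surface. Then the limit normals at the ends span $\mathbb R^3$, and*

$$m-3-2q\ \le\ \operatorname{Ind}(\Psi)\ \le\ m-3,$$

*where $q=0$ for $g=0$, $q=1$ for $g=1$, and $q=7(g-1)$ for $g\geq2$.*

*Proof.* Take the centre of inversion to be $0$. Near an end,

$$\Psi=\frac{\operatorname{Re}(\alpha\bar z)+r^2h}{r^2\rho},$$

which is a smooth immersion by (2). It is Willmore by conformal invariance, and it satisfies $(\ast)$.

Sections 2 and 3 do not use the genus, and they use $m>1$ only to exclude the plane. They give $d=3$ and the upper bound. Comparing (5) with (7) shows that $n(p_i)=\nu(p_i)$, so the limit normals of $X$ span $\mathbb R^3$.

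The proof of Lemma 3 gives a real linear map $k\mapsto B\,dz^4$ from $J_0$ to the holomorphic quartic differentials on $\Sigma$, with kernel $\{a\cdot n:a\in\mathbb R^3\}$. By Riemann–Roch the target has complex dimension $q$, so $\dim J_0\le3+2q$. Section 5 gives $\operatorname{Ind}(\Psi)\ge m-\dim J_0$. ∎

The statement about the normals also holds for nonorientable surfaces, by passing to the oriented double cover.
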